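\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{A Short Proof of the Infanger--Glynn Error Bound for Truncated Markov Chain Equilibrium Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Infanger and Glynn proposed a truncation algorithm for the equilibrium distribution of a Markov chain, and used Lyapunov functions to bound its weighted total variation error. Their proof decomposes the excursions of the chain from a finite return set. This paper obtains the bound directly from the balance equation $\pi=\pi P$. We substitute a truncated vector into that equation, compute the residual by one block multiplication, and test the residual against a Lyapunov function. The proof uses no path expansions, stopping times or ratio formula. It applies to every choice of weights on the return set, and it removes a factor of two from the general bound. The same residual yields the computable forms of the bound, the excursion representation on which the original proof was based, and the extension to Markov jump processes.
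\end{abstract}

\noindent\textbf{AMS subject classifications.} 60J10, 60J22, 65C40, 60J27

\section{Introduction}

Consider a Markov chain $X=(X_n:n\geq0)$ with transition matrix $P$ that is irreducible and positive recurrent on a finite or countable set $S$. Its equilibrium distribution is the probability row vector $\pi$ that solves $\pi=\pi P$. If $S$ is too large for this system to be solved, one works within a finite truncation set $A$, and one then needs to know how far the result is from $\pi$.

The study of such truncations goes back to \citet{seneta67}. \citet{tweedie98} and \citet{herve14} obtained error bounds for geometrically ergodic chains. \citet{baumann15} used drift conditions to control what the states outside $A$ contribute to long-run averages, and \citet{gupta17} related the error to the rate of outflow from $A$. The subject is surveyed by \citet{kuntz21}.

\citet{ig22} introduced an approximation built from a return set $K\subseteq A$. Their main result (Theorem 4.2 there) bounds its weighted total variation error under a Lyapunov condition, with no information about rates of convergence. Their proof has four steps. It starts from the formula of \citet{orey71} for $\pi$ as a ratio of expectations over excursions from $K$. It expands these expectations as sums over paths (their Theorem 2.1). It bounds the infinite matrix series that results. Finally, it estimates a difference of two ratios, treating the positive and negative parts of a test function separately. Related bounds have since been derived for excursions from a single state \citep{gz25}, for Poisson's equation \citep{mgl24}, and for equilibrium gradients \citep{mg25}. These papers also start from excursions, and we know of no other proof of the original theorem.

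Here we show that excursions are not needed. We subtract a truncated vector from a multiple of $\pi$ and apply $I-P$ to the remainder. The result is an explicit vector with three blocks; see \eqref{eq:residual}. The block on $A-K$ shows that the remainder is non-negative. The block on $A^c$ bounds its size. The block on $K$ makes the bound computable.

The paper provides:
\begin{enumerate}[label=\arabic*)]
\item A proof of the Infanger--Glynn theorem, with its factor $2$ removed. The whole argument consists of Lemma~\ref{lem:residual}, Lemma~\ref{lem:lyap} and the proof of Theorem~\ref{thm:main};
\item Short derivations of their bounds on equilibrium expectations and on the error in the weights on $K$ (Sections~\ref{sec:exp} and~\ref{sec:tv});
\item A derivation of their Theorem 2.1, and of the ratio formula, from the same identity (Section~\ref{sec:cycles});
\item The corresponding bound for Markov jump processes (Section~\ref{sec:jump}).
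\end{enumerate}
We do not revisit their convergence results or numerical experiments.

The approximation, the Lyapunov condition and the form of the bounds are due to Infanger and Glynn, and the individual tools below are familiar. The sign of the remainder is a version of the minimality property of invariant measures \citep[Theorem 1.7.6]{norris97}. Cutting off a Lyapunov function at a finite level is a standard way to prove stationary moment bounds such as those of \citet{gz08}; see, for example, \citet{hairer10}. \citet{mg25} subtract a truncated linear system from the full one, in their case for expected rewards. The mixture argument in Section~\ref{sec:exp} is that of \citet{cs84}, in essentially the short form given by \citet{zig22}, and Proposition~\ref{prop:delta}(b) adapts the perturbation identity of \citet{schweitzer68}. What is new is the route to the theorem through the residual.

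\section{The Truncation Approximation and Its Residual}\label{sec:residual}

Measures are row vectors, functions are column vectors, and $e$ denotes a vector of ones. Absolute values and inequalities are taken entrywise. For a function $r\geq0$, the weighted total variation norm of a row vector $v$ is
\[
\norm{v}_r=\sup_{|f|\leq r}|vf|=|v|\,r .
\]
We use one elementary fact about matrices. If $P_{CC}$ is the restriction of $P$ to a finite proper subset $C$ of $S$, then $P_{CC}^n\to0$ by irreducibility, so $I-P_{CC}$ has the non-negative inverse $\sum_{n\geq0}P_{CC}^n$.

Fix finite sets $\emptyset\neq K\subseteq A\subseteq S$. Label $K$, $A-K$ and $A^c$ as blocks $1$, $2$ and $3$ (the last two may be empty), and partition $P=(P_{ij})$ accordingly. With $N=(I-P_{22})^{-1}$, define the non-negative matrices
\[
U=\begin{pmatrix}I&P_{12}N&0\end{pmatrix},\qquad
G=P_{11}+P_{12}NP_{21},\qquad
\Gamma=P_{13}+P_{12}NP_{23}.
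\]
The rows of $U$ are indexed by $K$ and its columns by $S$. Each probability $\phi$ on $K$ gives an approximation to $\pi$, namely
\begin{equation}\label{eq:approx}
\pi^*_\phi=\frac{\phi U}{\phi Ue}.
\end{equation}
Infanger and Glynn assume that $G$ is irreducible and convert it to a stochastic matrix, either with its Perron--Frobenius eigenvector or by normalizing its rows. Their two approximations are \eqref{eq:approx} with $\phi$ the equilibrium distribution of one of these matrices. We leave $\phi$ arbitrary.

Put $\mu=\pi/\pi(K)$, and let the probability $\pi_K$ be the restriction of $\mu$ to $K$. We study the summable row vector
\[
\rho=\mu-\pi_KU=(\rho_1,\rho_2,\rho_3).
\]

\begin{lemma}\label{lem:residual}
The vector $\rho$ is non-negative, vanishes on $K$, and satisfies
\begin{equation}\label{eq:residual}
\rho-\rho P=\pi_K\begin{pmatrix}G-I&0&\Gamma\end{pmatrix}.
\end{equation}
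\end{lemma}

\begin{proof}
Since $I+NP_{22}=N$, we have $UP=\begin{pmatrix}G&P_{12}N&\Gamma\end{pmatrix}$. Since $\mu=\mu P$, we have $\rho-\rho P=\pi_K(UP-U)$. This is \eqref{eq:residual}. By definition, $\rho_1=0$ and $\rho_3=\mu_3\geq0$. The second block of \eqref{eq:residual} therefore reads $\rho_2(I-P_{22})=\rho_3P_{32}$, so $\rho_2=\rho_3P_{32}N\geq0$.
\end{proof}

\section{Bounds for Equilibrium Expectations}\label{sec:exp}

Let $w\geq0$ be a function on $S$. We call finite non-negative functions $g$ on $S$ and $h$ on $A$ a \emph{Lyapunov pair for $w$} if $g=0$ on $K$ and
\[
(Pg)(x)\leq g(x)-w(x)\quad(x\in K^c),\qquad
\sum_{y\in A^c}P(x,y)g(y)\leq h(x)\quad(x\in A).
\]
We extend $h$ by zero to $S$. Fix a function $r\geq0$. The following is the hypothesis of \citet{ig22}, with their Lyapunov functions extended by zero to $K$.

\begin{assumption}\label{ass:lyap}
There are Lyapunov pairs $(g_r,h_r)$ for $r$ and $(g_e,h_e)$ for $e$. We write $\beta_r=Uh_r$ and $\beta_e=Uh_e$.
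\end{assumption}

The idea is to multiply \eqref{eq:residual} by $g$. As $g$ need not be $\pi$-integrable, we first cut it off.

\begin{lemma}\label{lem:lyap}
If $(g,h)$ is a Lyapunov pair for $w$, then $\rho w\leq\pi_KUh$.
\end{lemma}

\begin{proof}
For $m>0$, let $f=\min(g,m)$. At a state of $K^c$ where $g\leq m$, we have $f-Pf\geq g-Pg\geq w$. At a state where $g>m$, we have $f-Pf=m-Pf\geq0$. Now $f$ is bounded, $\rho\geq0$, and both vanish on $K$. Hence \eqref{eq:residual} gives
\[
\sum_{x:\,g(x)\leq m}\rho(x)w(x)\leq\rho(f-Pf)=(\rho-\rho P)f
=\pi_K(P_{13}+P_{12}NP_{23})f_3\leq\pi_KUh .
\]
Let $m\to\infty$.
\end{proof}

The two lemmas show that
\begin{equation}\label{eq:sandwich}
\pi_KUw\leq\mu w\leq\pi_KU(w+h).
\end{equation}
To eliminate the unknown $\pi_K$, we use the first block of \eqref{eq:residual}, which says that
\begin{equation}\label{eq:alpha}
\alpha:=\pi_K-\pi_KG=(\rho P)_1\geq0 .
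\end{equation}
Whenever the vectors $\tau_x$ defined next appear, we assume that $A\neq S$. The matrix $I-G$ is the Schur complement of $I-P_{22}$ in $I-P_{AA}$. Its inverse thus exists and is non-negative, being the $K\times K$ block of $(I-P_{AA})^{-1}$. Let $\tau_x$ be row $x$ of $(I-G)^{-1}$, scaled to be a probability.

Any probability $\phi\geq\phi G$ on $K$ is a mixture of the $\tau_x$, because $\phi=(\phi-\phi G)(I-G)^{-1}$. By \eqref{eq:alpha}, this applies to $\pi_K$. Since $\pi r=\mu r/\mu e$, \eqref{eq:sandwich} now gives the expectation bounds of \citet{ig22}.

\begin{proposition}
Under Assumption~\ref{ass:lyap},
\[
\frac{\min_{x\in K}\tau_xUr}{\max_{x\in K}\tau_x(Ue+\beta_e)}\leq\pi r\leq
\frac{\max_{x\in K}\tau_x(Ur+\beta_r)}{\min_{x\in K}\tau_xUe}.
\]
\end{proposition}

\section{The Total Variation Error Bound}\label{sec:tv}

We can now prove the main theorem. For vectors on $K$, $\norm{\cdot}_1$ and $\norm{\cdot}_\infty$ are the usual norms.

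\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{ass:lyap} holds, and let $\phi$ be any probability on $K$. Put $c=\pi_\phi^*r$ and $\Delta=\norm{\phi-\pi_K}_1$. Then
\begin{equation}\label{eq:main}
\norm{\pi^*_\phi-\pi}_r\leq\pi(K)\Bigl[\phi\beta_r+c\,\phi\beta_e
+\Delta\bigl(\norm{Ur+\beta_r}_\infty+c\,\norm{Ue+\beta_e}_\infty\bigr)\Bigr].
\end{equation}
\end{theorem}

\begin{proof}
Let $w=r+ce$, which has the Lyapunov pair $(g,h)=(g_r+cg_e,\,h_r+ch_e)$, and let $d=\mu-\phi U$. Since $\mu=(\mu e)\pi$ and $\phi U=(\phi Ue)\pi_\phi^*$,
\[
(\mu e)(\pi-\pi_\phi^*)=d-(de)\pi_\phi^* .
\]
Hence $(\mu e)\norm{\pi-\pi^*_\phi}_r\leq|d|r+c|de|\leq|d|w$. Also $d=\rho+(\pi_K-\phi)U$, so Lemmas~\ref{lem:residual} and~\ref{lem:lyap} give
\[
|d|w\leq\pi_KUh+|\pi_K-\phi|\,Uw\leq\phi Uh+\Delta\norm{U(w+h)}_\infty .
\]
The right-hand side is at most the bracket in \eqref{eq:main}, and $\mu e=1/\pi(K)$.
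\end{proof}

\begin{remark}
Theorem 4.2 of \citet{ig22} is \eqref{eq:main} for their two choices of $\phi$, with $2/\ell_i(e)$ in place of $\pi(K)$. (In their notation, $\beta_r$, $\beta_e$, $Ur+\beta_r$, $Ue+\beta_e$, $c$ and $\Delta$ are $\beta_1$, $\beta_2$, $\tilde\kappa_1(r)$, $\tilde\kappa_2(e)$, $\tilde\pi_i(r)$ and $\Delta_i$. They define $\pi_K$ through the censored chain, which gives the same vector; see Section~\ref{sec:cycles}.) Their text does not define $\ell_i(e)$. In their proof it replaces the mean return time to $K$, which equals $1/\pi(K)$, in a denominator. It thus stands for a positive lower bound on $1/\pi(K)$, and for every such lower bound \eqref{eq:main} is at most half of their estimate.

When $K=\{z\}$, we have $\Delta=0$ and $1/\pi(z)=\mu e\geq(Ue)(z)$. Therefore
\[
\norm{\pi^*_\phi-\pi}_r\leq\frac{\beta_r(z)+c\beta_e(z)}{(Ue)(z)}
\leq\frac{2\max(\beta_r(z),c\beta_e(z))}{(Ue)(z)},
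\]
which is their Theorem 4.1.
\end{remark}

\begin{remark}
No further constant factor can be gained. Let $S=\{0,1\}$, let every entry of $P$ be $1/2$, and take $K=A=\{0\}$ and $r=e$. With $g(1)=2$ and $h(0)=1$ in both pairs, each side of \eqref{eq:main} equals $1$.
\end{remark}

Two quantities in \eqref{eq:main} depend on $\pi$. For the first, $\rho\geq0$ gives
\begin{equation}\label{eq:ell}
1/\pi(K)=\mu e\geq\pi_KUe\geq\min_{x\in K}\tau_xUe\geq1 .
\end{equation}
For the second, \eqref{eq:alpha} gives both of the estimates for $\Delta$ used by Infanger and Glynn. Part (a) below covers row normalization, and part (b) also covers Perron--Frobenius normalization. For a matrix, $\norm{\cdot}_\infty$ is the largest absolute row sum.

\begin{proposition}\label{prop:delta}
Let $\phi$ be the equilibrium distribution of an irreducible stochastic matrix $\tilde G$ on $K$, and let $F=(I-\tilde G+e\phi)^{-1}$ be its fundamental matrix.
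\begin{enumerate}[label=(\alph*)]
\item If $\tilde G\geq G$, then $\Delta\leq\max_{x,y\in K}\norm{\tau_x-\tau_y}_1$.
\item With $\delta=\min_{x\in K}(Ge)(x)$, we have $\Delta\leq\norm{(\tilde G-G)F}_\infty+(1-\delta)\norm{F}_\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (a), $\phi=\phi\tilde G\geq\phi G$. So $\phi$ and $\pi_K$ are both mixtures of the $\tau_x$, and the claim follows from convexity of the norm. For (b),
\[
(\pi_K-\phi)F^{-1}=\pi_K-\pi_K\tilde G=\alpha-\pi_K(\tilde G-G).
\]
Multiply by $F$, and use $\norm{\alpha}_1=\alpha e=1-\pi_KGe\leq1-\delta$.
\end{proof}

\section{The Connection to Excursions from the Return Set}\label{sec:cycles}

The excursion formulas were not used above, but they follow quickly from \eqref{eq:residual}. No Lyapunov condition is needed in this section. Let $T_K=\inf\{n\geq1:X_n\in K\}$, and let $P_x$ and $E_x$ refer to the chain started at $x$. Write $B$ for the restriction of $P$ to $K^c$, and use a bar for the restriction of a vector to $K^c$. For $w\geq0$, let $\eta(w)$ be the restriction of $\sum_{n\geq0}B^n\bar w$ to $A^c$, infinite values being allowed.

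\begin{theorem}
The probability $\pi_K$ is the equilibrium distribution of the censored chain, whose transition probabilities are $P_x(X_{T_K}=y)$ for $x,y\in K$. For every $w\geq0$,
\begin{equation}\label{eq:cycle}
E_{\pi_K}\sum_{j=0}^{T_K-1}w(X_j)=\frac{\pi w}{\pi(K)}=\pi_K\bigl[Uw+\Gamma\eta(w)\bigr].
\end{equation}
\end{theorem}

\begin{proof}
The last two blocks of \eqref{eq:residual} say that $\bar\rho=\sigma+\bar\rho B$, where $\sigma=(0,\pi_K\Gamma)$. We iterate this equation. By recurrence and dominated convergence, $\bar\rho B^ne=\sum_x\rho(x)P_x(T_K>n)\to0$, so $\bar\rho=\sum_{n\geq0}\sigma B^n$. Hence $\rho w=\pi_K\Gamma\eta(w)$, which is the second equality.

Now take $A=K$, which changes neither $\pi_K$ nor the middle term of \eqref{eq:cycle}. The bracket becomes $w_1+\sum_{n\geq0}P_{13}B^n\bar w$, whose entry at $x$ is $E_x\sum_{j<T_K}w(X_j)$. This is the first equality. With the same choice of $A$, \eqref{eq:alpha} becomes
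\[
\pi_K=\pi_K\Bigl(P_{11}+\sum_{n\geq0}P_{13}B^nP_{31}\Bigr).
\]
The matrix in parentheses is the transition matrix of the censored chain. It is irreducible, so $\pi_K$ is its only equilibrium distribution.
\end{proof}

Equality of the outer terms in \eqref{eq:cycle} is Theorem 2.1 of \citet{ig22}. The first equality, applied to $w$ and to $e$, gives $E_{\pi_K}T_K=1/\pi(K)$ and the ratio formula of \citet{orey71}.

\section{The Bound for Markov Jump Processes}\label{sec:jump}

Let $Q$ be the rate matrix of an irreducible positive recurrent jump process with equilibrium distribution $\nu$. Put $\lambda(x)=-Q(x,x)$ and $\tilde w=w/\lambda$. In this section $P$ is the transition matrix of the embedded chain. The hypothesis in Section 7 of \citet{ig22} is that $r\geq\lambda$ and that $P$ has Lyapunov pairs for $\tilde r$ and $\tilde e$. Let $\beta_{\tilde r}$ and $\beta_{\tilde e}$ be the corresponding vectors $Uh$.

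The pair for $\tilde r$ satisfies $Pg\leq g-1$ off the finite set $K$ and $Pg<\infty$ on $K$. So $P$ is positive recurrent, by Foster's criterion \citep[Theorem 11.3.4]{mt09}. The measure $\nu(x)\lambda(x)$ is invariant for $P$ \citep[Theorem 3.5.1]{norris97}, and hence $\nu(x)=\mu(x)\tilde e(x)/\mu\tilde e$. The approximation to $\nu$ is $\nu_\phi^*(x)=(\phi U)(x)\tilde e(x)/\phi U\tilde e$.

\begin{theorem}
Under this hypothesis, with $c=\nu^*_\phi r$ and $\Delta=\norm{\phi-\pi_K}_1$,
\[
\norm{\nu^*_\phi-\nu}_r\leq\frac{\phi\beta_{\tilde r}+c\,\phi\beta_{\tilde e}
+\Delta\bigl(\norm{U\tilde r+\beta_{\tilde r}}_\infty+c\,\norm{U\tilde e+\beta_{\tilde e}}_\infty\bigr)}{\mu\tilde e}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:sandwich}, $\mu\tilde e<\infty$. The left-hand side is the $\tilde r$-weighted distance between $\phi U/\phi U\tilde e$ and $\mu/\mu\tilde e$. The proof of Theorem~\ref{thm:main} applies to these two vectors word for word, with $\tilde r$ and $\tilde e$ in place of $r$ and $e$.
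\end{proof}

As in \eqref{eq:ell}, the denominator is at least $\min_{x\in K}\tau_xU\tilde e$. This recovers the jump process bound of Infanger and Glynn, again without the factor $2$.

\end{document}
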